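\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}

\title{\bf A Short Computation of the Fundamental Groups of Spaces of Commuting Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Torres-Giese and Sjerve on the fundamental groups of the spaces of commuting $n$-tuples in $SO(3)$, $SU(2)$ and $U(2)$. A separate argument shortens the proof of its extension to compact Lie groups.
\end{abstract}

\section{Introduction}

In this note we give an elementary computation of the fundamental groups of
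$$M_n(G):=Hom(\Z^n,G)=\{(x_1,\ldots,x_n)\in G^n\ |\ x_ix_j=x_jx_i\mbox{ for all }i,j\}$$
for $G=SO(3)$, $SU(2)$ and $U(2)$. The topology is inherited from $G^n$, the base point is $\vec 1=(1,\ldots,1)$, and $M_0(G)$ is a point.

\begin{definition}
For a Lie group $G$, we write $M_n^+(G)$ for the connected component of $M_n(G)$ that contains $\vec 1$.
\end{definition}

The result to be proved is the main theorem of Torres-Giese and Sjerve~\cite{TS}.

\begin{theorem}\label{main}
Let $n\ge 1$. The spaces $M_n^+(SO(3))$, $M_n(SU(2))$ and $M_n(U(2))$ are path connected, and
$$\begin{array}{rcl}
\pi_1(M_n^+(SO(3))) & \cong & \Z_2^n,\\
\pi_1(M_n(SU(2))) & = & 0,\\
\pi_1(M_n(U(2))) & \cong & \Z^n.
\end{array}$$
\end{theorem}

We also recover the fact that each remaining component of $M_n(SO(3))$ has the quaternion group $Q_8$ as its fundamental group.

\begin{remark}
One shows that $SU(2)=\S^3$ is simply connected by covering it with the complements of the poles $\pm1$ and sliding along meridians. An element that slides along its meridian still commutes with everything it commuted with at the start. So the same argument can be applied to the last entry of a commuting tuple, where it reduces $n$ to $n-1$. The other two groups follow by passing to coverings. That step is a case of a lemma of Goldman~\cite[Lemma 2.2]{G}, also used in~\cite{TS}, and we include its proof.
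\end{remark}

\begin{remark}
The proof in~\cite{TS} begins with $SO(3)$. It describes $M_n^+(SO(3))$ as a quotient of $\S^2\times(\S^1)^n$, finds a presentation for the fundamental group of the complement of the singular point, and determines the relation added by that point, treating $n=2$ and $n\ge3$ separately. G\'omez, Pettet and Souto~\cite{GPS} extended the theorem to all compact Lie groups. They use a resolution $G\times_{N(T)}T^n\to M_n^+(G)$, Baird's results on its fibres~\cite{B}, a triangulation and a general position argument. Our proof of Theorem~\ref{main} needs no quotient model, group presentation or information about singular points.

The work closest to ours is that of Kishimoto and Takeda. From a homotopy colimit decomposition over the Weyl alcove they deduce that $M_n(SU(2))$ is a homotopy pushout of two copies of $M_{n-1}(SU(2))$ along $\S^2\times(\S^1)^{n-1}$, and they use this to find the stable homotopy type for $n=2$ (see~\cite[Example 3.5]{KT}). Our two open sets are neighbourhoods of those two copies, and Proposition~\ref{sc} could also be deduced from their pushout. We have not seen it applied in this way. What we add is that the theorem needs only two properties of these open sets, each of which can be read off from a formula.
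\end{remark}

Section 2 deals with $SU(2)$, and Section 3 finishes the proof of Theorem~\ref{main} and identifies the other components for $SO(3)$. Section 4, on which nothing else depends, shortens the proof of the theorem of~\cite{GPS}.

\section{The Spaces $M_n(SU(2))$}

Identify $SU(2)$ with the group $\S^3$ of unit quaternions, and let $\S^2$ be the sphere of purely imaginary ones. The elements of $\S^3$ other than $\pm1$ are the quaternions
$$e^{\theta v}=\cos\theta+v\sin\theta\qquad\mbox{with } v\in\S^2,\ 0<\theta<\pi.$$
Since $uv-vu=2\,u\times v$ for purely imaginary $u,v$, the centralizer in $\S^3$ of such an element is the circle $\{e^{\varphi v}\ |\ \varphi\in\R\}$.

For us, simply connected includes path connected. We use the easiest case of van Kampen's theorem (see~\cite[Theorem 1.20]{H}): a union of two simply connected open sets is simply connected if their intersection is nonempty and path connected.

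\begin{proposition}\label{sc}
$M_n(\S^3)$ is simply connected for all $n\ge0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $n\ge1$, cover $M_n(\S^3)$ by the open sets
$$U_+=\{x\in M_n(\S^3)\ |\ x_n\ne-1\},\qquad U_-=\{x\in M_n(\S^3)\ |\ x_n\ne1\}.$$
On $U_\pm$ consider the homotopy
$$h_t(x)=\left(x_1,\ldots,x_{n-1},\frac{(1-t)x_n\pm t}{|(1-t)x_n\pm t|}\right),\qquad 0\le t\le1.$$
As $x_n\ne\mp1$, the denominator is nonzero, and the last entry runs along the shortest arc from $x_n$ to $\pm1$, which misses $\mp1$. This entry is a real linear combination of $x_n$ and $1$, so it commutes with $x_1,\ldots,x_{n-1}$. Hence $h_t$ is a deformation retraction of $U_\pm$ onto $M_{n-1}(\S^3)\times\{\pm1\}$, and $U_\pm$ is simply connected by induction.

By the description of centralizers above, $U_+\cap U_-$ is the image of the continuous map
$$\S^2\times\R^{n-1}\times(0,\pi)\to M_n(\S^3),\qquad (v,\theta_1,\ldots,\theta_n)\mapsto(e^{\theta_1v},\ldots,e^{\theta_nv}).$$
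It is therefore nonempty and path connected, and van Kampen's theorem applies.
\end{proof}

\section{Fundamental Group of $M_n(G)$}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{sc} settles the case of $SU(2)$. For the other two groups let $p:\tilde G\to G$ be the universal covering, and $K$ its kernel, which is discrete and central:
$$\begin{array}{ll}
\S^3\to SO(3), & K=\{\pm1\}\cong\Z_2;\\[2pt]
\R\times SU(2)\to U(2),\ \ (t,A)\mapsto e^{it}A,\quad & K=\{(k\pi,(-1)^kI)\ |\ k\in\Z\}\cong\Z.
\end{array}$$
The space $M_n(\tilde G)$ is $M_n(\S^3)$ or $\R^n\times M_n(\S^3)$, so it is simply connected. We claim that it is the full preimage of $M_n^+(G)$ under $p^n:\tilde G^n\to G^n$.

It maps into $M_n^+(G)$ because it is connected and contains $\vec1$. Conversely, for $a,b\in G$ let $c(a,b)\in\tilde G$ be the commutator of lifts of $a$ and $b$. This does not depend on the lifts, since $K$ is central, and it is continuous, since $p$ has local sections. On $M_n(G)$ each function $x\mapsto c(x_i,x_j)$ takes values in the discrete group $K$, so it equals $1$ throughout $M_n^+(G)$. Thus every lift of a tuple in $M_n^+(G)$ is a commuting tuple, which proves the claim.

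It follows that $p^n$ restricts to a regular covering
$$K^n\to M_n(\tilde G)\to M_n^+(G)$$
with simply connected total space. Hence $M_n^+(G)$ is path connected, and lifting loops gives $\pi_1(M_n^+(G))\cong K^n$.

Finally, a commutator in $\R\times SU(2)$ has first coordinate $0$, so it lies in $K$ only if it is trivial. Every commuting tuple in $U(2)$ therefore lifts to a commuting tuple, and $M_n(U(2))=M_n^+(U(2))$.
\end{proof}

Lifting loops through $p^n$ also identifies $\pi_1(G^n)$ with $K^n$, so the inclusion $M_n^+(G)\subset G^n$ induces an isomorphism on $\pi_1$. The claim in the proof also leads to the description of the other components given in~\cite{TS}.

\begin{corollary}
Every component of $M_n(SO(3))$ other than $M_n^+(SO(3))$ is homeomorphic to $\S^3/Q_8$, and so has fundamental group $Q_8$.
\end{corollary}

\begin{proof}
Let $D=p(Q_8)$ be the group of diagonal matrices in $SO(3)$. It is its own centralizer. Take $x\in M_n(SO(3))-M_n^+(SO(3))$ and a lift $y\in(\S^3)^n$. The entries of $y$ commute up to sign, and by the claim some two of them anticommute. Each of these two is conjugate to its negative, so is purely imaginary, and anticommuting purely imaginary quaternions are orthogonal. After conjugation we may thus assume that they are $\mathbf i$ and $\mathbf j$. Then every rotation $x_k$ sends $\mathbf i$ to $\pm\mathbf i$ and $\mathbf j$ to $\pm\mathbf j$. So the entries of $x$ lie in $D$, and they generate it.

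As $D^n$ is finite, $M_n(SO(3))-M_n^+(SO(3))$ is a finite union of orbits of the conjugation action of $\S^3$. These orbits are compact and connected, so they are the components. Each contains a point with stabilizer $p^{-1}(D)=Q_8$.
\end{proof}

\section{Other Compact Lie Groups}

Now let $G$ be any compact connected Lie group. In this section only, we use the following known facts.
\begin{enumerate}
\item The maximal tori of a compact connected Lie group are conjugate, and each contains the centre. The universal covering group is $\R^k\times H$ with $H$ compact and simply connected (see~\cite[Chapters IV and V]{BD}).
\item $M_n^+(G)$ is the union of the subspaces $T^n$, where $T$ runs over the maximal tori of $G$ (see~\cite[Lemma 4.2]{B}).
\item Compact real algebraic sets, such as $M_n(G)$, can be triangulated (see~\cite[Theorem 9.2.1]{BCR}). We need only the consequence that $M_n^+(G)$ has a universal covering.
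\end{enumerate}
From~\cite{GPS} we take the use of the conjugation map and the idea of contracting loops one coordinate at a time. In place of their general position argument and their analysis of $G\times_{N(T)}T^n$, we construct a section of the universal covering. Comparing tori inside a centralizer is the idea behind Baird's description of the fibres~\cite{B}, and the construction is a variant of the principle that quotient maps with connected fibres are onto on $\pi_1$ for locally well-behaved spaces (compare~\cite{CGM}).

\begin{theorem}[\cite{GPS}]
For all $n\ge1$ we have $\pi_1(M_n^+(G))\cong\pi_1(G)^n$.
\end{theorem}

\begin{proof}
Suppose first that $G$ is simply connected. Put $M=M_n^+(G)$, let $E\to M$ be its universal covering, and fix $e\in E$ over $\vec1$. For any maximal torus $T$, the group $\pi_1(T^n)$ is generated by loops in the factors, and each of these contracts in the corresponding subspace $1\times\cdots\times G\times\cdots\times1$ of $M$. So the inclusion of $T^n$ has a unique lift $s_T:T^n\to E$ with $s_T(\vec1)=e$.

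Since $\pi_1(G)=0$, the map
$$q:G\times T^n\to M,\qquad q(g,x)=gxg^{-1},$$
also has a lift $\tilde q$ with $\tilde q(1,\vec1)=e$. This lift is constant on the connected set $G\times\{\vec1\}$, because $q$ is. Uniqueness of lifts then gives
$$\tilde q(g,x)=s_{gTg^{-1}}(gxg^{-1}).$$

Let $T'$ be another maximal torus and $x\in T^n\cap(T')^n$. Both $T$ and $T'$ are maximal tori in the identity component $Z$ of the centralizer of $x$, so $T'=zTz^{-1}$ for some $z\in Z$. On the connected set $Z\times\{x\}$ the map $q$ is constant, and hence so is $\tilde q$. Thus
$$s_T(x)=\tilde q(1,x)=\tilde q(z,x)=s_{T'}(x).$$
By fact 2 the maps $s_T$ therefore fit together to give a section $s:M\to E$. It is continuous, because $s\circ q=\tilde q$ and $q$, being a continuous surjection of compact Hausdorff spaces, is a quotient map. So the identity of $\pi_1(M)$ factors through $\pi_1(E)=0$, and $\pi_1(M)=0$.

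In general let $\R^k\times H\to G$ be the universal covering, with kernel $K\cong\pi_1(G)$. As $K$ is central, fact 1 shows that the preimages of the maximal tori of $G$ are the groups $\R^k\times T$ with $T$ a maximal torus of $H$. By fact 2 the preimage of $M_n^+(G)$ in $(\R^k\times H)^n$ is then $\R^{kn}\times M_n^+(H)$, which is simply connected. As in Section 3, it follows that $\pi_1(M_n^+(G))\cong K^n$.
\end{proof}

\end{document}
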